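# Two-sided limit theorems for Lévy processes under Cramér's condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barczy and Bertoin proved that a Lévy process conditioned to exceed a high level $x$ converges in law when seen from its first passage time or from its maximum. They assumed Cramér's condition $Ee^{\theta\xi_1}=1$, the moment condition $E|\xi_1|e^{\theta\xi_1}<\infty$, and regularity of $0$ for both half-lines. We show that Cramér's condition by itself is necessary and sufficient for convergence outside a set of levels of density zero. The exceptional set can be taken empty if $E[\xi_1^+e^{\theta\xi_1}/\log(e+\xi_1^+)]<\infty$, and this moment condition is optimal. No regularity is needed, and the shape of the path around its maximum converges in total variation.

## 1. Introduction

### 1.1 Setting

Let $\xi$ be a real Lévy process started from $0$, with law $P$ and Lévy measure $\Pi$. Throughout we assume

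**(H)** $\xi_t\to-\infty$ a.s., $-\xi$ is not a subordinator, and $\xi$ does not live on a lattice $c\mathbb Z$.

Put $\xi_t=0$ for $t<0$, and define
$$M=\sup_{t\ge0}\xi_t,\qquad \tau_x=\inf\{t\ge0:\xi_t>x\},\qquad \sigma=\inf\{t\ge0:\xi_t\vee\xi_{t-}=M\}.$$
Let $\psi(x)=P(M>x)$, which is positive, and $P^x=P(\,\cdot\mid M>x)$. On the Skorokhod space $\mathbb D$ of càdlàg paths $\mathbb R\to\mathbb R$, consider for $x>0$ the laws
$$\mathcal P_x=\mathcal L(\xi_{\tau_x+\cdot}-x,\;P^x),\qquad \mathcal Q_x=\mathcal L(\xi_{\sigma+\cdot}-x,\;P^x).$$
Tightness forces the time shift to tend to infinity in probability, so the value given to $\xi$ at negative times does not affect the limits.

Cramér's condition is

**(C)** $Ee^{\theta\xi_1}=1$ for some $\theta>0$.

Under (C), let $\tilde P$ be the law with density $e^{\theta\xi_t}$ on $\mathcal F_t$. Under $\tilde P$, $\xi$ is a Lévy process that drifts to $+\infty$, with Lévy measure $\tilde\Pi(dy)=e^{\theta y}\Pi(dy)$. Write
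$$\pi(x)=\tilde\Pi((x,\infty)),\qquad \mu(x)=\int_{(1,x]}y\,\tilde\Pi(dy).$$

The limit laws are built from three independent objects:

- $\eta^\downarrow$, distributed as $(\xi_{\sigma+t}-M)_{t\ge0}$ under $P$. We call its law $P^\downarrow$.
- $\eta^\uparrow$, distributed as $(\xi_{\rho+t}-\inf\xi)_{t\ge0}$ under $\tilde P$, where $\rho=\sup\{t\ge0:\xi_t\wedge\xi_{t-}=\inf\xi\}$.
- An exponential variable $\varepsilon$ with parameter $\theta$.

Set $Y_t=\eta^\downarrow_t$ for $t\ge0$ and $Y_t=-\eta^\uparrow_{(-t)-}$ for $t<0$. Let $\mathcal Q$ be the law of $\varepsilon+Y$. Let $\mathcal P$ be the law of the same path shifted to its first entrance time in $(0,\infty)$. Under the hypotheses of [4], these are the laws $\mathcal Q$ and $\mathcal P$ of that paper; see [4, §§3.2, 4.1].

### 1.2 Previous results

Building on [3, 7], Barczy and Bertoin [4, Theorems 1 and 2] proved that
$$\mathcal P_x\Rightarrow\mathcal P\quad\text{and}\quad\mathcal Q_x\Rightarrow\mathcal Q\qquad(x\to\infty).\tag{1}$$
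They assumed (C), regularity of $0$ for both half-lines, and a finite tilted mean, which is equivalent to $\mu(\infty)<\infty$. Both proofs use Cramér's estimate $\psi(x)\sim Ce^{-\theta x}$ with $C>0$ [6]. This estimate fails when the tilted mean is infinite.

Griffin [14] proved a limit theorem for the path between the last maximum before $\tau_x$ and $\tau_x$. It needs no regularity and allows some discontinuous and unbounded functionals, but under (C) it still requires a finite tilted mean. Griffin identified the role of the property

**(R)** $\psi(x+y)/\psi(x)\to e^{-\theta y}$ as $x\to\infty$, for every $y\in\mathbb R$.

He remarked that the finite-mean Cramér class and the convolution equivalent class were the only general classes he knew to have this property. Engelke and Ivanovs [9] found the process $Y$, under (C) and without a moment assumption, in an exact representation of a stationary particle system.

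For infinite tilted mean, the results I know of assume regular variation. Korshunov [16] found the asymptotics of $\psi$ for random walks whose tilted tail is regularly varying of index $-\alpha$, with $\alpha>1/2$. Kevei [15] extended this to $\alpha\le 1/2$ under the Caravenna–Doney condition for the strong renewal theorem. Foss and Puhalskii [11] obtained a macroscopic scaling limit of the conditioned walk.

The analogue of (R) for renewal sequences is the strong ratio limit property. It can fail, by an example of Dyson. See [13], and see [1] for density versions under regular variation.

### 1.3 New results

A Borel set $\mathcal S\subset(0,\infty)$ has *density one* if $\mathrm{Leb}(\mathcal S\cap[0,L])/L\to1$.

**Theorem 1.** Under (H), the following are equivalent.

1. Cramér's condition (C) holds.
2. $\mathcal P_x$ converges weakly on $\mathbb D$ as $x\to\infty$ in some set of density one.
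3. $\mathcal Q_x$ converges weakly on $\mathbb D$ as $x\to\infty$ in some set of density one.

The limits are then $\mathcal P$ and $\mathcal Q$. Each family converges without an exceptional set if and only if both (C) and (R) hold.

**Theorem 2.** Assume (H) and (C). Each of the following conditions implies (R), and hence (1).

**(a)** $\pi(x)=O(x^{-1}\log x)$.

**(b)** More generally, $\int_{(1,\infty)}y^p\,\tilde\Pi(dy)<\infty$ for some $p$ with $\gamma<p\le1$, where
$$\gamma=\limsup_{x\to\infty}\frac1{\log x}\int_1^x\frac{\pi(s)}{1+\mu(s)}\,ds.$$

**(c)** $\pi$ is regularly varying of index $-\alpha$, with $1/2<\alpha\le1$.

**(d)** The tail $\bar\Pi(x)=\Pi((x,\infty))$ is positive, and $\limsup_{x\to\infty}\bar\Pi(x+y)/\bar\Pi(x)\le e^{-\theta y}$ for every $y>0$.

For example, $\tilde\Pi=\sum_{k\ge1}2^{-k}\delta_{2^k}$ satisfies (a), although its mean is infinite and its tail is not regularly varying.

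**Theorem 3.** Let $\varphi:(1,\infty)\to[0,\infty)$ be Borel. The condition
$$\int_{(1,\infty)}\varphi(y)e^{\theta y}\,\Pi(dy)<\infty\tag{2}$$
implies (1) for all processes satisfying (H) and (C) if and only if
$$\liminf_{y\to\infty}\frac{\varphi(y)\log y}{y}>0 .$$
If this lower limit is zero, there is a spectrally positive process with a Brownian component that satisfies (H), (C) and (2), and for which neither $(\mathcal P_x)_{x\ge x_0}$ nor $(\mathcal Q_x)_{x\ge x_0}$ is tight for any $x_0$.

The hypothesis of [4] is $\varphi(y)=y$. The exact threshold is thus $\varphi(y)=y/\log(e+y)$. By [18, Theorem 25.3], this is the moment condition in the abstract.

The last theorem strengthens the mode of convergence. Call a sequence $x_n\to\infty$ *good* if $\psi(x_n+y)/\psi(x_n)\to e^{-\theta y}$ for all $y\in\mathbb R$. Let $Z=\xi_{\sigma+\cdot}-M$ be the shape of the path around its maximum.

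**Theorem 4.** Assume (H) and (C), and let $(x_n)$ be good.

1. For every $L>0$, the law of $(Z_t\vee(-L))_{t\in\mathbb R}$ under $P^{x_n}$ converges in total variation to that of $(Y_t\vee(-L))_{t\in\mathbb R}$.
2. $\mathcal P_{x_n}\Rightarrow\mathcal P$ and $\mathcal Q_{x_n}\Rightarrow\mathcal Q$.
3. Suppose that the law of some $\xi_t$ is not singular. Then for every $L>0$ the images of $\mathcal P_{x_n}$ and $\mathcal Q_{x_n}$ under $\omega\mapsto\omega\vee(-L)$ converge in total variation to those of $\mathcal P$ and $\mathcal Q$.

To my knowledge, Theorems 1, 2(a,b), 3 and 4 are new. Condition (c) is the Lévy version of Korshunov's setting, and (d) is modelled on a ratio condition of Garsia, Orey and Rodemich [13]. In these two cases the contribution is the functional limit theorem.

## 2. Preliminaries

The strong Markov property at $\tau_x$ and the monotonicity of $\psi$ give
$$\psi(x+y)\ge\psi(x)\psi(y),\qquad x,y\in\mathbb R.\tag{3}$$
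Since $E\psi(x-\xi_t)=P(\sup_{s\ge t}\xi_s>x)$, we also have
$$0\le\psi(x)-E\psi(x-\xi_t)\le P(\tau_x\le t).\tag{4}$$

Let $T=\tau_1$ and $G(dy)=P(T<\infty,\ \xi_T\in dy)$. This is a measure on $[1,\infty)$ of mass $\psi(1)$, and $\psi(1)<1$ because $M<\infty$. The strong Markov property and the compensation formula give
$$\psi(x)=\int\psi(x-y)\,G(dy)\quad(x\ge1),\qquad G(I)=E\int_0^T\Pi(I-\xi_t)\,dt\quad(I\subset(1,\infty)).\tag{5}$$

Put $T_0=0$ and $T_{k+1}=\inf\{t\ge T_k:\xi_t>\xi_{T_k}+1\}$, and let $T_*$ be the last finite $T_k$. Then $T_*\le\sigma$ and $\xi_{T_*}\le M\le\xi_{T_*}+1$. On $\{T_*=T_n\}$, the increments $\xi_{T_k}-\xi_{T_{k-1}}$, $1\le k\le n$, and the path $(\xi_{T_*+t}-\xi_{T_*})_{t\ge0}$ have joint distribution
$$G^{\otimes n}\otimes P(\,\cdot\,;M\le1).\tag{6}$$

For the rest of this section assume (C), and set
$$w(x)=e^{\theta x}\psi(x)=\tilde E\,e^{-\theta(\xi_{\tau_x}-x)}\in(0,1].$$
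The function $\log w$ is locally bounded. From (3), (4) and the change of measure,
$$w(y)\le\frac{w(x+y)}{w(x)}\le\frac1{w(-y)},\qquad 0\le w(x)-\tilde Ew(x-\xi_t)\le\tilde P(\tau_x\le t).\tag{7}$$
Moreover,
$$\log w(x)=o(x)\qquad(x\to\infty).\tag{8}$$
Indeed, by (3) and subadditivity, $-x^{-1}\log\psi(x)$ has a limit $\theta'\ge\theta$. For $s>\theta$, Jensen's inequality gives $Ee^{s\xi_1}>1$. Hence $Ee^{sM}\ge\sup_tEe^{s\xi_t}=\infty$, and so $\theta'=\theta$.

## 3. Proof of Theorem 4

We use the following form of Scheffé's lemma. If $\nu_n$ and $\nu$ are probability measures with $\nu_n\ge f_n\nu$, where $f_n\ge0$ and $\liminf f_n\ge1$ $\nu$-a.e., then $\nu_n\to\nu$ in total variation.

**Step 1: an exact decomposition.** Let $\zeta$ be an independent exponential time of rate $r$. Define
$$H=\sup_{t\le\zeta}\xi_t,\quad g=\inf\{t\ge0:\xi_t\vee\xi_{t-}=H\},\quad d=\inf\{t\ge\zeta:\xi_t>H\},\quad W=(\xi_{g+t}-H)_{t\ge0}.$$
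A *piece* is a path of finite, possibly zero, duration together with a number $h\ge0$, its height. Consider the pieces
$$A=\big((\xi_t)_{0\le t<g},\ H\big),\qquad B=\big((W_t)_{0\le t<d-g},\ \xi_d-H\big),$$
the second being defined on $\{d<\infty\}$. Since $d-g=\inf\{t:W_t>0\}$, both $B$ and the event $\{d<\infty\}$ are determined by $W$.

The classical splitting at the supremum states that $A$ is independent of $(W_t)_{0\le t<\zeta-g}$. See [5, Lemma VI.6], and [9, §3.2] for this formulation. For a compound Poisson process it follows from the strong Markov property at the strict ladder epochs. The increments after $\zeta$ are independent of the past, so $A$ is independent of the whole of $W$.

Let $\alpha$ be the law of $A$. Let $\beta=P(B\in\cdot\,;d<\infty)$, which has mass $p_0=P(M>H)<1$.

Restart the construction at the stopping time $d$ with a fresh exponential clock, and continue until the new $d$ is infinite. This writes $\xi$ as a concatenation
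$$A_1B_1\cdots A_NB_NA_{N+1}W_{N+1},$$
where each term is raised by the sum of the preceding heights. The sum of all the heights is $M$.

If $N\ge1$, the supremum of the path strictly before $A_{N+1}$ is exceeded later, by the definition of $d$. Hence $\sigma$ is the terminal time of $A_{N+1}$, and $W_{N+1}=(Z_t)_{t\ge0}$. On $\{N=n\}$ the terms have joint distribution
$$(1-p_0)\,\alpha(da_1)\beta(db_1)\cdots\alpha(da_n)\beta(db_n)\,\alpha(da_{n+1})\,P^\downarrow(d\omega).$$
Deleting the factors $\beta(db_n)\alpha(da_{n+1})$ leaves the corresponding expression for $n-1$. Put $M'=M-h(B_N)-h(A_{N+1})$. Summing over $n\ge1$, we obtain
$$P(N\ge1,\,M'\in du,\,B_N\in db,\,A_{N+1}\in da,\,W_{N+1}\in d\omega)=P(M\in du)\,\beta(db)\,\alpha(da)\,P^\downarrow(d\omega).\tag{9}$$

**Step 2: the last pieces converge.** By (9), the distribution of $(B_N,A_{N+1},W_{N+1})$ under $P^x$, on $\{N\ge1\}$, has density
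$$\psi(x-h(a)-h(b))/\psi(x)$$
with respect to $\beta\otimes\alpha\otimes P^\downarrow$. Along $(x_n)$ this density tends to $e^{\theta(h(a)+h(b))}$.

Now $\xi_d=h(A)+h(B)$, and $d<\infty$ $\tilde P$-a.s. By the change of measure at $d$, the measure $e^{\theta(h(a)+h(b))}\beta(db)\alpha(da)$ is the $\tilde P$-law of $(B,A)$. In particular it has mass one. Scheffé's lemma gives
$$\mathcal L\big((A_{N+1},W_{N+1}),\,P^{x_n}\big)\to\tilde\alpha\otimes P^\downarrow\quad\text{in total variation},\tag{10}$$
where $\tilde\alpha$ is the $\tilde P$-law of $A$.

**Step 3: proof of part 1.** Let $a$ be a piece of duration $\ell$ and height $h$. Define $\Gamma(a,\omega)$ to be the path equal to $\omega(t)$ for $t\ge0$, to $a(\ell+t)-h$ for $-\ell\le t<0$, and to $-\infty$ for $t<-\ell$. Before $A_{N+1}$ begins we have $Z\le-h(A_{N+1})$. Therefore
$$Z\vee(-L)=\Gamma(A_{N+1},W_{N+1})\vee(-L)\quad\text{on }\{h(A_{N+1})\ge L\}.$$

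The duality lemma [5, Lemma II.2] says that $(\xi_\zeta-\xi_{(\zeta-t)-})_{0\le t\le\zeta}$ has the law of $(\xi_t)_{0\le t\le\zeta}$. Let $I_\zeta$ be the infimum of $\xi$ on $[0,\zeta]$, and let $\rho_\zeta$ be the last time $t\le\zeta$ with $\xi_t\wedge\xi_{t-}=I_\zeta$. Then, under $\tilde P$,
$$\big((H-\xi_{(g-t)-})_{0\le t<g},\ H\big)\overset{d}=\big((\xi_{\rho_\zeta+t}-I_\zeta)_{0\le t<\zeta-\rho_\zeta},\ \xi_\zeta-I_\zeta\big).$$

Consider the right side on the event $\{\inf_{t\ge\zeta}\xi_t>L\}$. There it is an initial segment of $\eta^\uparrow$, its height exceeds $L$, and $\eta^\uparrow$ stays above $L$ afterwards. So a pair $(a,\omega)$ with law $\tilde\alpha\otimes P^\downarrow$ can be coupled with $Y$ in such a way that $h(a)\ge L$ and $\Gamma(a,\omega)\vee(-L)=Y\vee(-L)$ on this event.

By (10), the upper limit of the total variation distance in part 1 is at most $2\tilde P(\inf_{t\ge\zeta}\xi_t\le L)$. This bound tends to $0$ as $r\to0$, which proves part 1. Part 1 also shows that $\sup Y=0$ a.s.

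**Step 4: proof of part 2.** Under $P^x$ write $O=M-x$. For $y\ge0$,
$$P^{x_n}(O>y,\ Z\in\cdot)=\frac{\psi(x_n+y)}{\psi(x_n)}\,P^{x_n+y}(Z\in\cdot),$$
and $(x_n+y)$ is also good. By part 1, for all $\delta,L>0$, the pair $(\lceil O/\delta\rceil,Z\vee(-L))$ converges in total variation to $(\lceil\varepsilon/\delta\rceil,Y\vee(-L))$.

Let $\delta_n\to0$ and $L_n\to\infty$ slowly enough. We can then construct $(O_n,Z_n)$, with the $P^{x_n}$-law of $(O,Z)$, on the same space as $(\varepsilon,Y)$, so that with probability tending to one
$$|O_n-\varepsilon|\le\delta_n\quad\text{and}\quad Z_n\vee(-L_n)=Y\vee(-L_n).$$
Since $Y$ is locally bounded, $Z_n=Y$ on any fixed compact interval with probability tending to one. Hence $\mathcal Q_{x_n}\Rightarrow\mathcal Q$.

Put $\lambda(y,z)=\inf\{t\in\mathbb R:y+z(t)>0\}$. Then $\mathcal P_{x_n}$ is the law of $O_n+Z_n(\lambda(O_n,Z_n)+\cdot)$. On the event above, $\lambda(O_n,Z_n)=\lambda(O_n,Y)$ as soon as $O_n\le L_n$.

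The function $y\mapsto\lambda(y,Y)$ is finite and monotone on $(0,\infty)$. It is a.s. continuous at $\varepsilon$, because $\varepsilon$ has no atoms and is independent of $Y$. So $\lambda(O_n,Z_n)\to\lambda(\varepsilon,Y)$ in probability. Time shifts act continuously on $\mathbb D$, and therefore $\mathcal P_{x_n}\Rightarrow\mathcal P$.

**Step 5: proof of part 3.** Suppose that the law of $\xi_{t_0}$ is not singular. The mass of the singular part of the $\tilde P$-law of $\xi_{kt_0}$ then tends to $0$ as $k\to\infty$. Given $\delta\in(0,1)$, we can therefore find $t$, $K$ and a bounded, compactly supported $f_1\ge0$ with
$$f_1(u)\,du\le P\big(\xi_t\in du,\ \sup_{s\le t}\xi_s\le K\big),\qquad\int e^{\theta u}f_1(u)\,du\ge1-\delta.$$
The function $f=f_1*f_1$ is continuous with compact support. By the Markov property at $t$ and $2t$, we have $P(M\in du)\ge Ef(u-M)\,du$ on $(2K,\infty)$.

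Since $(x_n)$ is good, $P(M-x_n\in dz)/\psi(x_n)\to\theta e^{-\theta z}dz$ vaguely on $\mathbb R$. Thus
$$\lim_n Ef(x_n+y-M)/\psi(x_n)\ge(1-\delta)^2\,\theta e^{-\theta y}.$$
Let $f_M$ be the density of the absolutely continuous part of the law of $M$. As $\delta$ is arbitrary, $\liminf_n f_M(x_n+y)/\psi(x_n)\ge\theta e^{-\theta y}$ for a.e. $y\in\mathbb R$.

Insert this in (9), with $u=x_n+y-h(a)-h(b)$ and $y>0$. Scheffé's lemma shows that (10) holds jointly with $O$, whose limit is an independent exponential variable of parameter $\theta$. As in Step 3, $(O,Z\vee(-L'))$ converges in total variation to $(\varepsilon,Y\vee(-L'))$ for every $L'$. On $\{O+L\le L'\}$, both truncated paths in part 3 are functions of this pair. Letting $L'\to\infty$ finishes the proof. ∎

## 4. Theorem 1: sufficiency

Assume (C). A *profile* is a pointwise limit
$$v(z)=\lim_n w(x_n+z)/w(x_n),\qquad z\in\mathbb R,$$
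along some sequence $x_n\to\infty$. By (7), the monotonicity of $\psi$ and Helly's theorem, every sequence tending to infinity has a subsequence with a profile. A sequence is good exactly when all its subsequential profiles are identically $1$.

For any profile, $v(0)=1$, the function $e^{-\theta z}v(z)$ is nonincreasing, and $\log v$ is locally bounded.

Let $J$ have the $\tilde P$-law of $\xi_U$, where $U$ is independent and uniform on $[0,1]$. We write $\mathbb P,\mathbb E$ for $J$ and its copies. By (7) and Fatou's lemma, $u=w$ and every profile $u=v$ satisfy
$$\mathbb E\,u(x-J)\le u(x),\qquad x\in\mathbb R.\tag{11}$$
For a positive Borel function $u$, put
$$\chi_u(x)=\mathbb E\Big[\,\Big|\frac{u(x-J)}{u(x)}-1\Big|\wedge1\Big].$$

**Lemma 5.** If $v$ is a profile and $\chi_v=0$ a.e., then $v\equiv1$.

*Proof.* The set of $a$ such that $v(\cdot-a)=v$ a.e. is a subgroup of $\mathbb R$. It is closed, since translation is continuous in $L^1_{\rm loc}$. By Fubini's theorem it contains $J$ a.s.

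If this subgroup were contained in a lattice $c\mathbb Z$, then $\xi_t\in c\mathbb Z$ a.s. for a.e. $t\le1$. Right-continuity and stationarity of increments would extend this to all $t$, contrary to (H). So the subgroup is $\mathbb R$, and $v$ is a.e. constant. Monotonicity of $e^{-\theta z}v(z)$ makes $v$ constant everywhere, and $v(0)=1$. ∎

The next argument is in the spirit of entropy proofs of the Choquet–Deny theorem.

**Lemma 6.** Suppose that $u$ satisfies (11), that $\log u$ is locally bounded, and that $\log u(x)=o(x)$ as $x\to\infty$. Then $L^{-1}\int_0^L\chi_u(x)\,dx\to0$.

*Proof.* Let $\Phi(s)=s-1-\log s\ge0$, $\phi=\log u$ and $R_x=u(x-J)/u(x)$. By (11), $\mathbb ER_x\le1$. So for $K\le K'$,
$$\mathbb E[\Phi(R_x);|J|\le K]\le\mathbb E[\Phi(R_x);|J|\le K']\le\mathbb P(|J|>K')+\mathbb E[\phi(x)-\phi(x-J);|J|\le K'].$$
Uniformly in $|j|\le K'$,
$$\int_0^L(\phi(x)-\phi(x-j))\,dx=\int_{L-j}^L\phi-\int_{-j}^0\phi=o(L).$$
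Average over $x\in[0,L]$, let $L\to\infty$, and then let $K'\to\infty$. For every $K$ we get
$$L^{-1}\int_0^L\mathbb E[\Phi(R_x);|J|\le K]\,dx\to0 .$$
For each $\delta>0$ there is $C_\delta$ such that $|s-1|\wedge1\le\delta+C_\delta\Phi(s)$ for all $s>0$. The upper limit in the lemma is therefore at most $\delta+\mathbb P(|J|>K)$, which can be made arbitrarily small. ∎

By (8), Lemma 6 applies to $w$. Hence the bounded function
$$\chi^*(x)=\int e^{-|z|}\chi_w(x+z)\,dz$$
also has Cesàro limit $0$. A bounded nonnegative function with Cesàro limit $0$ tends to $0$ along some set $\mathcal S$ of density one (the Koopman–von Neumann lemma).

Let $v$ be a profile along a sequence $x_n\in\mathcal S$. By dominated convergence,
$$\int e^{-|z|}\chi_v(z)\,dz=\lim_n\chi^*(x_n)=0 .$$
Lemma 5 gives $v\equiv1$. So every sequence tending to infinity in $\mathcal S$ is good, and Theorem 4 gives (1) along $\mathcal S$. If (R) holds, then every sequence tending to infinity is good, and (1) holds without exception.

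## 5. Theorem 1: necessity

Assume only (H). Suppose that $\mathcal P_x$ or $\mathcal Q_x$ converges along a set $\mathcal S$ of density one.

**Step 1: the excess $O=M-x$ converges.** For the path $\omega=\xi_{\sigma+\cdot}-x$, we have $O=\sup_{|s|\le t}\omega(s)$ for every $t>0$. By the strong Markov property, $\sigma-\tau_x$ has under $P^x$ the $P$-law of $\sigma$. So the same identity holds for $\omega=\xi_{\tau_x+\cdot}-x$ outside an event of probability $P(\sigma\ge t)$, which does not depend on $x$.

For all but countably many $t$, this supremum functional is a.s. continuous under the limit law. Letting $t\to\infty$, we see that the laws of $O$ are Cauchy in the Prokhorov metric along $\mathcal S$, so they converge. The same identity shows that tightness of either family of path laws implies tightness of $O$.

**Step 2: the limit is exponential.** Let $\Psi$ be the tail of the limit law of $O$. At its continuity points $y>0$, we have $\psi(x+y)/\psi(x)\to\Psi(y)$ along $\mathcal S$. By (3), $\Psi>0$.

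Since $\mathcal S\cap(\mathcal S-y)$ is unbounded, $\Psi(y+y')=\Psi(y)\Psi(y')$ whenever the three arguments are continuity points. By right-continuity this holds for all $y,y'>0$. Thus $\Psi(y)=e^{-\theta y}$ for some $\theta\in(0,\infty)$.

Choose $x_n\ge2n$ with $x_n,x_n-1,\dots,x_n-n\in\mathcal S$. Comparing both $\psi(x_n+y)$ and $\psi(x_n)$ with $\psi(x_n-k)$, for a fixed integer $k>|y|$, gives
$$\psi(x_n+y)/\psi(x_n)\to e^{-\theta y}\qquad\text{for all }y\in\mathbb R.$$
If $\mathcal S=(0,\infty)$, the same comparison gives (R) with this $\theta$.

**Step 3: $\theta$ is a Cramér exponent.** By (4) and Fatou's lemma, $Ee^{\theta\xi_1}=e^{-\kappa}$ with $\kappa\ge0$. Suppose that $\kappa>0$. The process $e^{\theta\xi_t+\kappa t}$ is a positive martingale and $T>0$, so
$$q:=\int e^{\theta y}G(dy)<1 .$$

Let $x>1$. Under $P^x$, let $X$ be the last of the increments $\xi_{T_k}-\xi_{T_{k-1}}$, the one ending at $T_*$. By (6), $X$ has the same $P^x$-law as the first increment. Hence for each $b$,
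$$P^{x_n}(X\le b)=\int_{[1,b]}\frac{\psi(x_n-y)}{\psi(x_n)}\,G(dy)\longrightarrow\int_{[1,b]}e^{\theta y}G(dy)\le q.$$

The event $\{M>x\}$ implies $\xi_{T_*}>x-1$, and $\xi_{T_*}$ is independent of $\sigma-T_*$ by (6). Using (3),
$$P^x(\sigma-T_*>t)\le\frac{\psi(x-1)}{\psi(x)}P(\sigma-T_*>t)\le\frac{P(\sigma>t)}{\psi(1)}.$$
So we can fix $t$ such that, for every $x>1$, both $T_*$ and $\tau_x$ lie in $[\sigma-t,\sigma]$ outside an event of $P^x$-probability at most $(1-q)/2$.

The jump of $\xi$ at $T_*$ is at least $X-1$. Therefore, for every $b$ and all large $n$, both $\mathcal P_{x_n}$ and $\mathcal Q_{x_n}$ give mass at least $(1-q)/3$ to paths with a jump larger than $b-1$ in $[-t,t]$. This contradicts tightness. So $\kappa=0$, which is (C).

Finally, two sets of density one have unbounded intersection, so Section 4 identifies the limits as $\mathcal P$ and $\mathcal Q$. Theorem 1 is proved. ∎

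## 6. Proof of Theorem 2

### 6.1 A polynomial lower bound on $w$ suffices

The exchangeability device in the next proof goes back to Neveu's proof [17] of the Chung–Erdős ratio theorem.

**Lemma 7.** Let $0\le\gamma'<p\le1$. If $\int_{(1,\infty)}y^p\,\tilde\Pi(dy)<\infty$ and $w(x)\ge x^{-\gamma'}$ for all large $x$, then (R) holds.

*Proof.* Separating the jumps larger than $1$ shows that $\tilde E(\sup_{t\le1}\xi_t)^p<\infty$. The supremum on $[0,n]$ is at most a sum of $n$ copies of the supremum on $[0,1]$. Since $p\le1$, Markov's inequality gives $\tilde P(\tau_x\le n)\le Cnx^{-p}$.

Let $S_n=J_1+\dots+J_n$ be a sum of independent copies of $J$. It is distributed as $\xi$ under $\tilde P$ at an independent time bounded by $n$. So (7) gives
$$0\le w(x)-\mathbb Ew(x-S_n)\le Cnx^{-p}.\tag{12}$$

Take $n=\lceil\log^2x\rceil$, so that $nx^{-p}=o(w(x))$. Fix a bounded Borel set $I$. Put $b=\mathbb P(J\in I)$ and $b_n=n^{-1}\#\{i\le n:J_i\in I\}$. By exchangeability, and then by (12) applied conditionally on $J_1$,
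$$\mathbb E[b_nw(x-S_n)]=\mathbb E[w(x-S_n);J_1\in I]=\mathbb E[w(x-J);J\in I]+o(w(x)).$$
For any $\delta>0$, Hoeffding's inequality, (12) and $w\le1$ give
$$\mathbb E\big[|b_n-b|\,w(x-S_n)\big]\le\delta w(x)+2e^{-2\delta^2n}=(\delta+o(1))\,w(x).$$
Also $\mathbb Ew(x-S_n)\sim w(x)$ by (12). Together these estimates show that $\mathbb E[w(x-J);J\in I]/w(x)\to b$.

By bounded convergence, every profile satisfies $\mathbb E[v(z-J);J\in I]=v(z)\mathbb P(J\in I)$ for all $z$ and all bounded $I$. Hence $\chi_v\equiv0$, and Lemma 5 gives $v\equiv1$. ∎

### 6.2 The lower bound

Let $F(dy)=e^{\theta y}G(dy)$ be the law of $\xi_T$ under $\tilde P$, and let $\bar F$ be its tail. As in (5),
$$w(x)=\int w(x-y)\,F(dy)\quad(x\ge1),\qquad F(I)=\tilde E\int_0^T\tilde\Pi(I-\xi_t)\,dt\quad(I\subset(1,\infty)).\tag{13}$$
The constant $c_T=\tilde ET$ is finite, because
$$\tilde P(T>t)\le\tilde P(\xi_t\le1)\le e^{\theta/2}(Ee^{\theta\xi_1/2})^t\quad\text{and}\quad Ee^{\theta\xi_1/2}<1 .$$

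**Lemma 8.** If the constant $\gamma$ of Theorem 2(b) is finite, then $w(x)\ge x^{-\gamma-o(1)}$.

*Proof.* Let $\mu_F(x)=\int_{[1,x]}y\,F(dy)$, and fix $x_0\ge1$ with $\mu_F(x_0)>0$. Define
$$k(s)=\frac{\bar F(s\vee x_0)}{\mu_F(s\vee x_0)},\qquad u(x)=\Big(\inf_{[0,x_0]}w\Big)\exp\Big(-\int_0^xk(s)\,ds\Big)\quad(x\ge0).$$
The function $k$ is nonincreasing, so $u(x-y)\ge u(x)(1+yk(x))$ for $0\le y\le x$. For $x\ge x_0$ this yields
$$\int_{[1,x]}u(x-y)\,F(dy)\ge u(x)\big(1-\bar F(x)+k(x)\mu_F(x)\big)=u(x).$$
We have $w\ge u$ on $[0,x_0]$, and $F$ is carried by $[1,\infty)$. By (13) and induction over intervals of length one, $w\ge u$ on $[0,\infty)$.

It remains to bound $k$. By (13), $\bar F(x)\le c_T\,\pi(x-1)$ for $x>1$. If $\mu(\infty)<\infty$, then $k$ is integrable, so $w$ is bounded away from $0$ on $[0,\infty)$.

Suppose that $\mu(\infty)=\infty$. Again by (13),
$$\mu_F(x)\ge\tilde E\int_0^T\!\!\int_{(1-\xi_t,\,x-1]}(y+\xi_t)\,\tilde\Pi(dy)\,dt.$$
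For each fixed value of $\xi_t$, the inner integral is at least $\mu(x-1)-O(1)$. Fatou's lemma gives $\liminf\mu_F(x)/\mu(x-1)\ge c_T$. Therefore
$$k(s)\le(1+o(1))\,\frac{\pi(s-1)}{1+\mu(s-1)},$$
and $\int_0^xk\le(\gamma+o(1))\log x$. ∎

### 6.3 The four cases

**Case (b)** follows from Lemmas 7 and 8.

**Case (a).** The moment condition in (b) holds with $p=1/2$, so it suffices to show that $\gamma=0$. This is clear if $\mu(\infty)<\infty$, so assume that $\mu(\infty)=\infty$.

Choose $C$ such that $s\pi(s)\le C\log x$ whenever $x\ge2$ and $1\le s\le x$. Put
$$m(s)=1+\mu(s)+s\pi(s)=1+\pi(1)+\int_1^s\pi .$$
Then $m(x)=O(\log^2x)$. Split $[1,x]$ into two parts.

Where $m(s)\ge2C\log x$, we have $1+\mu(s)\ge m(s)/2$. The integral of $\pi/(1+\mu)$ over this part is at most $2\int_1^xm'/m\le2\log m(x)=o(\log x)$.

The rest is an initial interval, over which the integral of $\pi$ is at most $2C\log x$. For any fixed $s_0$, it contributes at most
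$$\int_1^{s_0}\pi+\frac{2C\log x}{1+\mu(s_0)} .$$
Hence $\gamma\le2C/(1+\mu(s_0))$. Letting $s_0\to\infty$ gives $\gamma=0$.

**Case (c).** If $\alpha=1$, Karamata's theorem gives $s\pi(s)=o(\int_1^s\pi)$. So $s\pi(s)=o(1+\mu(s))$ and $\gamma=0$, and (b) applies with $p=1/2$.

If $1/2<\alpha<1$, then $\bar F\sim c_T\pi$ by (13) and dominated convergence. The strong renewal theorem [10, 12] states that for such $F$,
$$\sum_{n\ge0}F^{*n}((x,x+h])\sim\frac{c\,h}{x\bar F(x)}$$
with $c>0$. Here $h$ is the span if $F$ is arithmetic, and any positive number otherwise. By (6),
$$\psi(x)\ge P(\xi_{T_*}\in(x,x+h])\ge(1-\psi(1))\,e^{-\theta(x+h)}\sum_{n\ge0}F^{*n}((x,x+h]).$$
Thus $w(x)\ge x^{\alpha-1-o(1)}$. Lemma 7 applies with $1-\alpha<\gamma'<p<\alpha$.

**Case (d).** Let $v$ be a profile along $(x_n)$, and put $\Psi(z)=e^{-\theta z}v(z)$. Fix $y>0$ and $a>e^{-\theta y}$. Since $\xi_t\le1$ for $t<T$, condition (d) and (5) give $\bar G(x+y)\le a\bar G(x)$ for all $x\ge K_0$, for some $K_0$. For $K\ge K_0$ define
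$$D_K(x)=\int_{(K,\infty)}\psi(x-s)\,G(ds)=E\,\bar G(K\vee(x-M)).$$
Splitting according to whether $M\le x-K$, we get
$$D_K(x+y)\le aD_K(x)+\bar G(K)\psi(x-K).\tag{14}$$

By (5) and bounded convergence,
$$D_K(x_n+z)/\psi(x_n)\to\Psi(z)-\int_{[1,K]}\Psi(z-s)\,G(ds).$$
As $K\to\infty$, this limit decreases to $\Delta(z):=\Psi(z)-G*\Psi(z)\ge0$. In particular $G*\Psi$ is finite, so
$$\bar G(K)\Psi(z-K)\le\int_{(K,\infty)}\Psi(z-s)\,G(ds)\to0 .$$
Take $x=x_n+z$ in (14) and divide by $\psi(x_n)$. Let $n\to\infty$, then $K\to\infty$, then $a\downarrow e^{-\theta y}$. We obtain $\Delta(z+y)\le e^{-\theta y}\Delta(z)$.

Thus $f:=v-F*v$, which equals $e^{\theta z}\Delta(z)$, is nonnegative and nonincreasing. Consequently $v\ge\sum_{j<n}F^{*j}*f\ge nf$ for every $n$. So $f=0$, that is, $v=F*v$.

Deny's theorem [8] states that a nonnegative continuous solution of $u=F*u$ is, on each coset of the closed group generated by $\operatorname{supp}F$, a mixture of exponentials $e^{sz}$ with $\int e^{-sy}F(dy)=1$. Here the only root is $s=0$. Applying this to mollifications of $v$, we find that $v(\cdot+c)=v$ a.e. for some $c\ge1$.

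By monotonicity of $\Psi$, the function $\log v$ is then bounded. Lemma 6 shows that the a.e. periodic function $\chi_v$ has mean zero, so it vanishes a.e. Lemma 5 gives $v\equiv1$. ∎

## 7. Proof of Theorem 3

If $\liminf\varphi(y)\log y/y>0$, then (2) implies $\pi(x)=O(x^{-1}\log x)$, and Theorem 2(a) applies. Suppose now that the lower limit is $0$.

**Construction.** Start with $L_0=2$ and $q_0=1$. For $k\ge1$ put
$$C_k=2+\sum_{1\le j<k}q_jL_je^{L_j},\qquad q_k=\frac{3C_k\log L_k}{L_k},$$
where $L_k\ge L_{k-1}+1$ is chosen so that $q_k\le q_{k-1}/2$ and $q_k\varphi(L_k)\le2^{-k}$. This is possible because $C_k$ does not depend on $L_k$.

Let $a_k=q_ke^{-L_k}$ and $c=\frac12+\sum_{k\ge1}a_k(e^{L_k}-1)$. Let $\xi$ be the sum of a standard Brownian motion, the drift $-ct$, and an independent compound Poisson process with Lévy measure $\Pi=\sum_{k\ge1}a_k\delta_{L_k}$. Then (H) holds, (C) holds with $\theta=1$, and (2) holds.

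**Lower bound.** If a jump of size $L_k$ occurs before time $1$ and the Brownian part exceeds $c$ at time $1$, then $M>L_k$. So there is $c'>0$ such that
$$\psi(L_k)\ge c'a_k\quad\text{for all }k.\tag{15}$$

**Upper bound.** Fix $h>0$ and let $x=L_k-h$, with $k$ large. Let $V_k$ be the time of the first jump of size at least $L_k$. Then $E[e^{s\xi_t};t<V_k]=e^{t\kappa_k(s)}$, where
$$\kappa_k(s)=\tfrac12s^2-cs+\sum_{1\le j<k}a_j(e^{sL_j}-1)-\sum_{j\ge k}a_j .$$
We have $\kappa_k(1)=-\sum_{j\ge k}q_j\le-q_k$, and $\kappa_k'\le C_k$ on $[1,2]$. Hence $\kappa_k(s_k)\le0$ for
$$s_k=1+q_k/C_k=1+3L_k^{-1}\log L_k\le2 .$$
So $e^{s_k\xi_t}\mathbf 1_{\{t<V_k\}}$ is a supermartingale. Optional stopping gives, as $k\to\infty$,
$$P(\tau_x<V_k)\le e^{-s_kx}\le e^{2h}e^{-L_k}L_k^{-3}=o(a_k).\tag{16}$$

Next, $\psi(z)\le1\wedge e^{-z/2}$ for all $z$, and $Ee^{\xi_t/2}=e^{-\kappa t}$ for some $\kappa>0$. So for $u\ge0$,
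$$\int_0^\infty E\psi(-u-\xi_t)\,dt\le\int_0^\infty\big(1\wedge e^{u/2-\kappa t}\big)\,dt\le\frac{1+u}\kappa .$$
The strong Markov property at $V_k$ and the compensation formula now give
$$P(V_k\le\tau_x<\infty)\le\sum_{j\ge k}a_j\int_0^\infty E\psi(x-L_j-\xi_t)\,dt\le\sum_{j\ge k}a_j\,\frac{1+h+L_j-L_k}{\kappa}\le\frac{2(1+h)}\kappa\,a_k.\tag{17}$$
The last step uses $a_j\le2^{k-j}e^{-(L_j-L_k)}a_k$, and $(1+h+u)e^{-u}\le1+h$ for $u\ge0$.

**Conclusion.** By (15)–(17), for every $h>0$,
$$\liminf_{k\to\infty}\frac{\psi(L_k)}{\psi(L_k-h)}\ge\frac{c'\kappa}{2(1+h)} .$$
Suppose that $(\mathcal P_x)_{x\ge x_0}$ or $(\mathcal Q_x)_{x\ge x_0}$ were tight. By Step 1 of Section 5, the $P^x$-laws of $M-x$ would be tight. There would then be $y>0$ with $\psi(x+y)\le\psi(x)/2$ for all $x\ge x_0$. Taking $h=ny$ gives
$$2^{-n}\ge\frac{c'\kappa}{2(1+ny)}\quad\text{for all }n\ge1,$$
which is false. ∎

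**Remark.** By Arista and Rivero [2, Theorem 4], the tail of $\int_0^\infty e^{\xi_t}dt$ is regularly varying of index $-\theta$ if and only if the tail of $e^M$ is, that is, if and only if (R) holds. Theorem 3 therefore also gives, under (C), the optimal moment condition for regular variation of the tail of this exponential functional.

## References

1. J. Aaronson, Rational weak mixing in infinite measure spaces, *Ergodic Theory Dynam. Systems* 33 (2013). arXiv:1105.3541.
2. J. Arista, V. Rivero, Implicit renewal theory for exponential functionals of Lévy processes. arXiv:1510.01809.
3. S. Asmussen, Conditioned limit theorems relating a random walk to its associate, with applications to risk reserve processes and the GI/G/1 queue, *Adv. Appl. Probab.* 14 (1982).
4. M. Barczy, J. Bertoin, Functional limit theorems for Lévy processes satisfying Cramér's condition, *Electron. J. Probab.* 16 (2011). arXiv:1104.4733.
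5. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
6. J. Bertoin, R. A. Doney, Cramér's estimate for Lévy processes, *Statist. Probab. Lett.* 21 (1994).
7. J. Bertoin, M. Savov, Some applications of duality for Lévy processes in a half-line, *Bull. London Math. Soc.* 43 (2011).
8. J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *Séminaire Brelot–Choquet–Deny* 4 (1959–60).
9. S. Engelke, J. Ivanovs, A Lévy process on the real line seen from its supremum and max-stable processes. arXiv:1405.3443.
10. K. B. Erickson, Strong renewal theorems with infinite mean, *Trans. Amer. Math. Soc.* 151 (1970).
11. S. G. Foss, A. A. Puhalskii, On the limit law of a random walk conditioned to reach a high level. arXiv:0712.2637.
12. A. Garsia, J. Lamperti, A discrete renewal theorem with infinite mean, *Comment. Math. Helv.* 37 (1962/63).
13. A. M. Garsia, S. Orey, E. Rodemich, Asymptotic behavior of successive coefficients of some power series, *Illinois J. Math.* 6 (1962).
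14. P. S. Griffin, Sample path behavior of a Lévy insurance risk process approaching ruin, under the Cramér–Lundberg and convolution equivalent conditions, *Ann. Appl. Probab.* 26 (2016). arXiv:1309.6973.
15. P. Kevei, A note on the Kesten–Grincevičius–Goldie theorem, *Electron. Commun. Probab.* 21 (2016). arXiv:1512.07262.
16. D. A. Korshunov, The critical case of the Cramér–Lundberg theorem on the asymptotic tail behavior of the maximum of a negative drift random walk, *Sibirsk. Mat. Zh.* 46 (2005).
17. J. Neveu, Sur le théorème ergodique de Chung–Erdős, *C. R. Acad. Sci. Paris* 257 (1963).
18. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
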